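\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\Fred}{F^{\mathrm{red}}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}

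\title{A Chevalley theorem for quasi-Coxeter elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a quasi-Coxeter element $g$ of a finite real reflection group the graded coordinate ring $R_g$ of the normalized Hurwitz space of its reduced reflection factorizations. For a Coxeter element, this is the ring of invariants of the group. We prove that $R_g$ is a polynomial ring in every irreducible type, with exactly three exceptional conjugacy classes, and we identify the exceptions: they come from the Grassmannian $\mathrm{Gr}(2,5)$, the quintic del Pezzo surface, and a quadric cone. Thus quasi-Coxeter elements have fundamental degrees. This explains why their numbers of reduced factorizations are products of small primes, and it gives a Chapoton formula and cyclic sieving theorems for them. We also show that the associated algebraic Frobenius manifolds are rational, and we prove the conjecture of Douvropoulos, Lewis, and Morales on the degrees of their Lyashko--Looijenga maps.
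\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A long cycle in the symmetric group $\Symm_n$ is a product of $n-1$ transpositions in exactly $n^{n-2}$ ways. More generally, let $W\leq \mathrm{GL}(V)$ be an irreducible real reflection group of rank $n$, with fundamental degrees $d_1\leq\dots\leq d_n=h$. Then the number of reduced reflection factorizations of a Coxeter element $c\in W$ is
\begin{equation}\label{eq:ABC}
\Fred(c)=\frac{h^n\cdot n!}{d_1\cdots d_n}.
\end{equation}
The work of Looijenga \cite{Loo} and Bessis \cite{Bes} accounts for the shape of this formula. The factorizations label the sheets of a weighted-homogeneous map, the Lyashko--Looijenga map, from $V/W$ to the space of configurations of $n$ points in $\CC$. By Chevalley's theorem $V/W$ is an affine space, and so \eqref{eq:ABC} is an instance of B\'ezout's theorem.

An element $g\in W$ is \defn{quasi-Coxeter} if it is a product of $n$ reflections that generate $W$. Kluitmann and Voigt found that the numbers $\Fred(g)$ have only small prime factors; for example, the class $E_8(a_7)$ gives $2^{13}\cdot3^6\cdot5\cdot7$. Stump asked for an explanation, or at least a uniformly stated formula (see \cite[\S6.2]{DLM} for this history). Douvropoulos, Lewis, and Morales conjectured that $\Fred(g)$ is the degree of the Lyashko--Looijenga map of an algebraic Frobenius manifold whose existence had been predicted by Dubrovin \cite[Conj.~6.4]{DLM}. To get a product formula from such a statement, one still needs a counterpart of Chevalley's theorem. The flat coordinates of these manifolds do not supply one: they are not global coordinates, and they need not even define a finite map (Remark~\ref{rem:notfinite}).

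In this paper we prove that counterpart. We state it in \S\ref{sec:intro-struct}, and we give its consequences for enumeration and for Frobenius manifolds in \S\ref{sec:intro-enum} and \S\ref{sec:intro-frob}.

\subsection{Structural results}\label{sec:intro-struct}

Let $g$ be a quasi-Coxeter element, and from now on let $h$ denote the order of $g$. The braid group acts transitively on the set $\Red(g)$ of reduced reflection factorizations, and so defines a connected covering of the space of configurations of $n$ distinct points $u_1,\dots,u_n\in\CC$. This covering extends uniquely to a finite morphism
\[
LL\colon X_g\longrightarrow \operatorname{Sym}^n\CC\cong\CC^n
\]
of degree $\Fred(g)$, where $X_g$ is a normal affine variety. The coordinate ring $R_g$ of $X_g$ is graded, with each $u_i$ of degree $h$. For a Coxeter element, $R_g$ is the invariant ring $\CC[V]^W$.

\begin{theorem}[Chevalley theorem for quasi-Coxeter elements]\label{thm:main}
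Let $g$ be a quasi-Coxeter element in an irreducible real reflection group $W$ of rank $n$. Unless $g$ lies in one of the three classes $E_8(a_8)$, $H_4(8)$, $H_4(5)$, the ring $R_g$ is a polynomial ring in $n$ homogeneous generators. Their degrees
\[
d_1(g)\leq\dots\leq d_n(g)=h
\]
are those of $W$ if $g$ is a generalized Coxeter element, and are given in Table~\ref{tab:degrees} otherwise.

In the three exceptional classes, $R_g$ is obtained by adjoining a variable of degree $h$ to the following ring.
\begin{enumerate}[(i)]
\item For $E_8(a_8)$: the Pl\"ucker ring of the Grassmannian $\mathrm{Gr}(2,5)$, generated in degree $2$.
\item For $H_4(8)$: the anticanonical ring of the quintic del Pezzo surface, generated in degree $2$.
\item For $H_4(5)$: the ring $\CC[a,a',b,b']/(ab'-a'b)$, with generators of degrees $2,2,4,4$.
\end{enumerate}
\end{theorem}

We call the numbers $d_i(g)$ the \defn{degrees of $g$}. Classes are named as in \cite[\S6.2]{DLM}, which follows Carter \cite{Car} for the exceptional Weyl groups.

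\begin{table}[ht]
\small
\[
\begin{array}{|l|c|l|l|c|}
\hline
g & h & \text{exponents below } h/2 & \text{degrees } d_i(g) & \sigma(g)\\ \hline
D_n(a,b) & 2\operatorname{lcm}(a,b) & \text{odd multiples of } \frac{h}{2a}, & \frac{ih}{a}\ (0<i<a),\ \ \frac{jh}{b}\ (0<j<b), & \frac{nh}{2}+\frac{h}{2a}+\frac{h}{2b}\\[2pt]
 & & \text{odd multiples of } \frac{h}{2b} & \frac{h}{2a}+\frac{h}{2b},\ \ h & \\[2pt] \hline
F_4(a_1) & 6 & 1,1 & 2,2,2,6 & 12\\
E_6(a_1) & 9 & 1,2,4 & 2,3,4,5,6,9 & 29\\
E_6(a_2) & 6 & 1,1,2 & 2,2,2,3,3,6 & 18\\
E_7(a_1) & 14 & 1,3,5 & 2,4,6,6,8,10,14 & 50\\
E_7(a_2) & 12 & 1,2,5 & 2,3,4,6,7,8,12 & 42\\
E_7(a_3) & 30 & 3,5,9 & 6,8,10,12,14,18,30 & 98\\
E_7(a_4) & 6 & 1,1,1 & 2,2,2,2,2,2,6 & 18\\
E_8(a_1) & 24 & 1,5,7,11 & 2,6,8,10,12,14,18,24 & 94\\
E_8(a_2) & 20 & 1,3,7,9 & 2,4,6,8,10,12,14,20 & 76\\
E_8(a_3) & 12 & 1,1,5,5 & 2,2,2,6,6,6,8,12 & 44\\
E_8(a_4) & 18 & 1,3,5,7 & 2,4,6,6,8,8,12,18 & 64\\
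E_8(a_5) & 15 & 1,2,4,7 & 2,3,4,5,6,8,9,15 & 52\\
E_8(a_6) & 10 & 1,1,3,3 & 2,2,2,4,4,4,4,10 & 32\\
E_8(a_7) & 12 & 1,2,2,5 & 2,3,3,4,4,4,6,12 & 38\\ \hline
H_3(1) & 6 & 1\mid 1 & 2,2,6 & 10\\
H_4(1),\,H_4(7) & 20 & 1,9\mid 3,7 & 2,6,10,20 & 38\\
H_4(2),\,H_4(6) & 15 & 1,4\mid 2,7 & 2,4,5,15 & 26\\
H_4(3) & 12 & 1,5\mid 1,5 & 2,2,6,12 & 22\\
H_4(4),\,H_4(10) & 10 & 1,1\mid 3,3 & 2,2,2,10 & 16\\ \hline
E_8(a_8) & 6 & 1,1,1,1 & \text{exceptional} & 16\\
H_4(8) & 6 & 1,1\mid 1,1 & \text{exceptional} & 8\\
H_4(5) & 10 & 1,3\mid 1,3 & \text{exceptional} & 16\\ \hline
\end{array}
\]
\caption{Degrees of quasi-Coxeter elements. In type $H$, a bar separates the exponents in the two reflection representations. The number $\sigma(g)$ is defined in \S\ref{sec:canonical}; outside type $F_4$ it is computed from the exponents by \eqref{eq:sigma}.}
\label{tab:degrees}
\end{table}

\subsection{Enumerative results}\label{sec:intro-enum}

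The degrees of $g$ answer Stump's question: formula \eqref{eq:ABC} holds without change.

\begin{theorem}\label{thm:count}
If $g$ is not in one of the three exceptional classes, then
\[
\Fred(g)=\frac{h^n\cdot n!}{d_1(g)\cdots d_n(g)}.
\]
For every $g$, the polynomial $\Hilb(R_g;q)\prod_{i=1}^n(1-q^{ih})$ exhibits the cyclic sieving phenomenon for the action of $\ZZ/nh\ZZ$ on $\Red(g)$ generated by $(t_1,\dots,t_n)\mapsto(gt_ng^{-1},t_1,\dots,t_{n-1})$.
\end{theorem}

Here cyclic sieving means, as in \cite{RSW}, that the values of the polynomial at roots of unity count the fixed points of the corresponding group elements. For Coxeter elements, the second assertion is a theorem of Douvropoulos \cite{Dou}.

The degrees also govern the whole interval $[1,g]$ in the absolute order. Its multichains of $k$ elements correspond to the factorizations $g=g_0g_1\cdots g_k$ in which the reflection lengths add up to $n$ (identity factors are allowed).

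\begin{theorem}\label{thm:chapoton}
If $g$ is not in one of the three exceptional classes, then the number of such factorizations is
\[
\prod_{i=1}^n\frac{kh+d_i(g)}{d_i(g)}.
\]
Moreover, $\prod_i(1-q^{kh+d_i(g)})/(1-q^{d_i(g)})$ exhibits the cyclic sieving phenomenon for the action of $\ZZ/(k+1)h\ZZ$ generated by $(g_0,\dots,g_k)\mapsto(gg_kg^{-1},g_0,\dots,g_{k-1})$.
\end{theorem}

For Coxeter elements, these are Chapoton's formula \cite{Cha} and the cyclic sieving phenomenon studied in \cite{BR,KM}. Cainelli, Paolini, and Zaccaria \cite{CPZ} recently determined the zeta polynomials of the intervals $[1,g]$, by a closed formula in type $D$ and by computer in the exceptional types. Theorem~\ref{thm:chapoton} shows why they split into linear factors and identifies the roots. Its deduction from Theorem~\ref{thm:main} is case-free.

\subsection{Algebraic Frobenius manifolds}\label{sec:intro-frob}

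Write the eigenvalues of $g$ as $e^{2\pi i e_j/h}$, with \defn{exponents} $0<e_1\leq\dots\leq e_n<h$.

\begin{theorem}\label{thm:frob}
Let $g$ be a quasi-Coxeter element in an irreducible real reflection group, and let $v$ be an eigenvector of $g$ with exponent $e$. A dense open subset of $X_g$ is a semisimple Frobenius manifold, with canonical coordinates $u_i$ and weights $(e+e_j)/h$, whose monodromy tuples of reflections are the elements of $\Red(g)$. Furthermore:
\begin{enumerate}[(i)]
\item The flat coordinates and the prepotential belong to $R_g$, and they map $X_g$ birationally onto the graph of the prepotential. Hence the prepotential is algebraic and its graph is a rational variety. Outside the three exceptional classes, the graph is parametrized by polynomials.
\item The Lyashko--Looijenga map of this Frobenius manifold has degree $\Fred(g)$.
\item If $v$ is a regular vector, then the prepotential has $\Fred(g)\prod_j(e+e_j)/(h^n\, n!)$ branches.
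\end{enumerate}
\end{theorem}

Part (ii) proves \cite[Conj.~6.4]{DLM}. Part (iii) identifies the integers $\delta_g$ of \cite[Prop.~6.6]{DLM} with numbers of branches, and confirms the conjectural table for $H_4$ in \cite[\S8.5]{DLM}. Earlier, Dinar \cite{Din} constructed algebraic Frobenius manifolds for the regular classes of Weyl groups. Explicit prepotentials found by Pavlyk, Dinar, and Sekiguchi are collected in \cite{Sek}; in many of them, a polynomial parametrization as in (i) can be read off from the formulas.

\subsection{Summary}

In Section~\ref{sec:prelim}, we recall the facts we need and describe the space $X_g$. In Section~\ref{sec:matrix}, we construct a symmetric matrix of functions on $X_g$ whose entries have degrees $e_i+e_j$. In Section~\ref{sec:canonical}, we compute the canonical class of $X_g$ and deduce that algebraically independent functions generate $R_g$ as soon as their degrees have the right sum. In Section~\ref{sec:cases}, we find such functions among the matrix entries. This step uses the classification of the conjugacy classes, and is done by hand. Section~\ref{sec:exceptions} treats the three exceptions. Of the computer-generated values of $\Fred(g)$ in \cite{DLM}, we use only the one for $H_4(5)$. We prove the enumerative results in Section~\ref{sec:enum} and Theorem~\ref{thm:frob} in Section~\ref{sec:frob}, and we end with some questions in Section~\ref{sec:remarks}.

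\section{Quasi-Coxeter elements and their Hurwitz spaces}\label{sec:prelim}

\subsection{Quasi-Coxeter elements}

Let $V$ be the complexified reflection representation of $W$. It carries an invariant symmetric bilinear form $\ip{\cdot}{\cdot}$ and an invariant Hermitian norm. The words \emph{orthogonal}, \emph{isotropic}, and \emph{self-adjoint}, and the adjoint $A^\top$, refer to the bilinear form. The reflection length of $w\in W$ is $\ell(w)=\operatorname{rank}(w-1)$ \cite[Lem.~2]{Car}. The \defn{angles} of $w$ are the numbers $\kappa\in(0,1)$, with multiplicity, such that $e^{2\pi i\kappa}$ is an eigenvalue of $w$. They are symmetric about $1/2$, so their sum is $\ell(w)/2$.

A \defn{block factorization} of $g$ is a factorization $g=g_1\cdots g_l$ into non-identity elements with $\sum\ell(g_j)=n$. We use the following facts about a quasi-Coxeter element $g$.

\begin{enumerate}[(Q1)]
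\item Every block $g_j$ is a quasi-Coxeter element of a parabolic subgroup. Each reduced factorization of $g_j$ generates this subgroup, and these factorizations form one Hurwitz orbit \cite[Thm.~1.1 and Cor.~6.11]{BGRW}.
\item If $W$ is irreducible, then $g$ has no block factorization into two commuting blocks \cite[Prop.~3.13]{DLM}.
\item In a Weyl group, an element $w$ is quasi-Coxeter if and only if $\det(1-w)$ is the connection index \cite[Thm.~3.4]{DLM}. In each irreducible Weyl group, the quasi-Coxeter classes are determined by their characteristic polynomials, and those other than the Coxeter class appear in Table~\ref{tab:degrees} \cite{Car}.
\end{enumerate}
We also recall that if $w$ is the product of the reflections in $n$ vectors of square length $2$, then $\det(1-w)$ is the Gram determinant of these vectors.

The groups $H_3$ and $H_4$ have a second reflection representation $V'$, the Galois conjugate of $V$. The space $X_g$ does not depend on the representation, so we use both, and we mark with a prime the objects built from $V'$. The group $H_3$ has three quasi-Coxeter classes and $H_4$ has eleven \cite[\S6.2]{DLM}. In each group, two of these are the \defn{generalized Coxeter} classes, that is, Coxeter classes for $V$ or for $V'$. The third class in $H_3$ has order $6$. To find the exponents in $H_4$, write $g$ as $x\mapsto l x r^{-1}$ with $l,r$ in the binary icosahedral group. Then $\det(1-g)=(\tr l-\tr r)^2$ must be a unit of $\ZZ[\frac{1+\sqrt5}{2}]$, and this leaves exactly eleven classes, with the exponents shown in Table~\ref{tab:degrees}. In a dihedral group, all quasi-Coxeter elements are generalized Coxeter elements.

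\subsection{The Hurwitz space}

We view points of $\operatorname{Sym}^n\CC$ as divisors $D=\sum n_jz_j$ of degree $n$, with the $z_j$ distinct. Fundamental groups of $\CC\smallsetminus\{z_j\}$ are based far out on the positive real axis.

\begin{definition}
Let $X_g^\circ$ be the space of pairs $(D,\rho)$, where $D=u_1+\dots+u_n$ consists of distinct points and $\rho\colon\pi_1(\CC\smallsetminus\{u_i\})\to W$ is a homomorphism that sends small loops around the $u_i$ to reflections and a large counterclockwise circle to $g$. This is a connected covering of the configuration space, with fiber $\Red(g)$. The \defn{Hurwitz space} $X_g=\operatorname{Spec}R_g$ is the normalization of $\operatorname{Sym}^n\CC$ in $X_g^\circ$.
\end{definition}

The same definition applies to a block, viewed in its parabolic subgroup.

\begin{proposition}\label{prop:local}
\begin{enumerate}[(i)]
\item The points of $X_g$ above $D=\sum n_jz_j$ are the homomorphisms $\rho\colon\pi_1(\CC\smallsetminus\{z_j\})\to W$ that send a large circle to $g$ and a small loop around $z_j$ to an element $g_j$ of length $n_j$. After a choice of loops, these are the block factorizations $g=g_1\cdots g_l$ with $\ell(g_j)=n_j$.
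\item Near such a point, $X_g$ is analytically isomorphic to $\prod_jX_{g_j}$ near its unique point above $(n_jz_j)_j$.
\item If $W$ is reducible, then $X_g$ is the product of the spaces attached to the components of $g$.
\item If $n=2$ and $g$ has order $m$, then $X_g=\CC^2$, with coordinates $(z,y)$ such that the two points of $D$ are $u_\pm=z\pm y^{m/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Points of the normalization above $D$ correspond to orbits on $\Red(g)$ of the local fundamental group, which is the product of the braid groups on $n_1,\dots,n_l$ strands. By (Q1), these orbits are the sets $\prod_j\Red(g_j)$. This gives (i). A finite normal covering is determined by its unramified part, which gives (ii) and (iii). In (iv), the generator of the braid group permutes the $m$ factorizations cyclically, so the covering extracts an $m$th root of $(u_+-u_-)^2/4$.
\end{proof}

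The \defn{stratum} of a point consists of the points obtained from it by moving the $z_j$ while keeping them distinct.

Translations of $\CC$ lift to $X_g$. So do the dilations by $e^s$, for $s\in\CC$. The full turn $s=2\pi i$ conjugates $\rho$ by $g^{\pm1}$, and hence we get an action of $\CC^\times$ in which $\zeta$ multiplies the $u_i$ by $\zeta^h$. This defines the grading of $R_g$. We have
\[
X_g=Y_g\times\CC,\qquad R_g=R_g^0[u_1+\dots+u_n],
\]
where $Y_g=\{\sum u_i=0\}$ and $R_g^0=\CC[Y_g]$ is the ring of translation-invariant functions. The only fixed point of $\CC^\times$ is the \defn{vertex} $o$, the point above $n\cdot0$. Every other point of $Y_g$ has at least two blocks. Since $LL$ has degree $\Fred(g)$,
\begin{equation}\label{eq:mult}
\Fred(g)=h^n\, n!\cdot\lim_{q\to1}(1-q)^n\Hilb(R_g;q).
\end{equation}

For a Coxeter element $c$, the Lyashko--Looijenga map of $V/W$ is finite, and its generic fiber is $\Red(c)$ with the Hurwitz action \cite[\S\S5,~7]{Bes}. Thus $X_c=V/W$. Together with Proposition~\ref{prop:local}(iv), this gives Theorem~\ref{thm:main} for all generalized Coxeter elements.

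\section{A symmetric matrix of functions}\label{sec:matrix}

In this section we produce elements of $R_g$ by solving a Riemann--Hilbert problem at every point of $X_g$. The differential equations that appear are the familiar ones of the isomonodromic theory of Frobenius manifolds and Okubo systems \cite{Dub,KMS}. What matters here is that finite monodromy makes the solution exist at every point and stay bounded when the $u_i$ collide.

\subsection{Construction}

Let $\Theta$ be the endomorphism of $V$ with $e^{2\pi i\Theta}=g$ and with eigenvalues $\theta_j=e_j/h$. It is Hermitian, and $\Theta^\top=1-\Theta$. For an eigenvector $v$ of $g$, we write $\theta(v)=e(v)/h$ for its angle. We fix an eigenbasis $v_1,\dots,v_n$ with $\theta(v_j)=\theta_j$. For a block $g_j$, let $\Theta_j$ satisfy $e^{2\pi i\Theta_j}=g_j$, with eigenvalues in $[0,1)$.

\begin{proposition}\label{prop:F}
Let $x=(D,\rho)\in X_g$. There is a unique multivalued holomorphic function $F$ on $\CC\smallsetminus\{z_j\}$, with values in $\operatorname{End}(V)$, such that continuation along a loop $\gamma$ takes $F$ to $\rho(\gamma)F$, the function $F$ is bounded near each $z_j$, and $F(\lambda)=\lambda^\Theta(1+O(1/\lambda))$ at infinity. It has the following properties.
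\begin{enumerate}[(i)]
\item Near $z_j$ we have $F=(\lambda-z_j)^{\Theta_j}G_j(\lambda)$, with $G_j$ holomorphic and invertible. An endomorphism that commutes with the image of $\rho$ commutes with $F$ and with the $G_j$.
\item There are mutually orthogonal self-adjoint projectors $P_j$, of ranks $n_j$ and with sum $1$, such that $P_j\Theta=G_j(z_j)^{-1}\Theta_jG_j(z_j)$.
\item With $U=\sum z_jP_j$, we have
\begin{equation}\label{eq:okubo}
\partial_\lambda F=F\,(\lambda-U)^{-1}\Theta\qquad\text{and}\qquad F^\top F=\lambda-U.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the sheaf on $\PP^1$ of locally bounded multivalued holomorphic $V$-valued functions with monodromy $\rho$. It is locally free, with frames $(\lambda-z_j)^{\Theta_j}$ at $z_j$ and $\lambda^{\Theta-1}$ at infinity. Hence
\[
\deg\mathcal E=-\sum_j\tr\Theta_j-\tr(1-\Theta)=-\frac n2-\frac n2=-n.
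\]
If $f$ is a global section, then $|f|^2$ is a single-valued subharmonic function on $\CC$ that tends to $0$ at infinity, so $f=0$. Therefore $\mathcal E\cong\mathcal O(-1)^n$, and $\mathcal E(\infty)$ is trivial. The function $F$ is the global frame of $\mathcal E(\infty)$ with the prescribed value at infinity. This proves existence, uniqueness, and the first assertion in (i). If $M$ commutes with the image of $\rho$, then the columns of $MF-FM$ are sections of $\mathcal E$, so they vanish.

The matrix $F^{-1}\partial_\lambda F$ is single-valued, and by (i) it equals $\sum A_j/(\lambda-z_j)$, where $A_j=G_j(z_j)^{-1}\Theta_jG_j(z_j)$ and $\sum A_j=\Theta$. The matrices $P_j=A_j\Theta^{-1}$ have sum $1$ and their ranks add up to $n$. So they are the projectors of a direct sum decomposition, and the first equation in \eqref{eq:okubo} follows.

The matrix $F^\top\partial_\lambda F$ is single-valued and is $o(|\lambda-z_j|^{-1})$ near $z_j$, so it is entire. Since $\Theta^\top+\Theta=1$, it tends to $\Theta$ at infinity, and so it equals $\Theta$. This gives the second equation in \eqref{eq:okubo}. In particular $U$ is self-adjoint, and so are its spectral projectors.
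\end{proof}

We call the restriction of $P_j\Theta$ to $\im P_j$ the \defn{compression} of $\Theta$. By (ii), it is diagonalizable and its eigenvalues are the angles of $g_j$.

Define a symmetric bilinear form $\Omega=\Omega(x)$ on $V$ by its values on eigenvectors of $g$:
\[
\Omega(v,w)=\frac{\ip{Uv}{w}}{\theta(v)+\theta(w)}.
\]
We identify symmetric bilinear forms with self-adjoint operators, so that $U=\Theta^\top\Omega+\Omega\Theta$.

\begin{proposition}\label{prop:Omega}
For eigenvectors $v$ and $w$, the function $\Omega(v,w)$ belongs to $R_g$ and is homogeneous of degree $e(v)+e(w)$. If this degree is not $h$, then it belongs to $R_g^0$. Along every stratum,
\begin{equation}\label{eq:dOmega}
d\Omega=\sum_jP_j\,dz_j.
\end{equation}
\end{proposition}

\begin{proof}
Along a stratum, the bundles $\mathcal E(\infty)$ form a holomorphic family of trivial bundles, so $F$ and the $G_j$ depend holomorphically on the points. Write $\partial_j=\partial/\partial z_j$. The single-valued matrix $F^{-1}\partial_jF$ vanishes at infinity and has only one pole, a simple pole at $z_j$ with residue $-P_j\Theta$. So it equals $-P_j\Theta/(\lambda-z_j)$. Differentiating $F^\top F=\lambda-U$ gives
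\begin{equation}\label{eq:dU}
\partial_jU=\Theta^\top P_j+P_j\Theta,
\end{equation}
which is \eqref{eq:dOmega}. In particular, translation by $z$ adds $z\ip vw$ to $\Omega(v,w)$, and $\ip vw=0$ unless $e(v)+e(w)=h$. Dilation by $e^s$ replaces $F(\lambda)$ by $F(e^{-s}\lambda)e^{s\Theta}$, and so $U$ by $e^{s\Theta^\top}Ue^{s\Theta}$. This gives the degree.

It remains to show that $U$ is continuous on $X_g$. Then it is holomorphic by normality, and its entries, being homogeneous, are regular. We use the argument of the classical area theorem. Suppose that $D$ lies in the open unit disc, and for $a_0\in V$ expand $Fa_0=\sum_{k\geq0}\lambda^{\Theta-k}a_k$ on $|\lambda|\geq1$. The mean of the subharmonic function $|Fa_0|^2$ over the circle of radius $r$ is $\sum_k|r^{\Theta-k}a_k|^2$, and it is nondecreasing in $r$. The eigenvalues of $\Theta$ lie in $[1/h,1-1/h]$, so differentiating at $r=1$ gives
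\[
\sum_{k\geq1}|a_k|^2\leq h\,|a_0|^2.
\]
Thus $\lambda^{-\Theta}F$ is bounded on $|\lambda|\geq2$ independently of $x$. By the maximum principle, so is $F$ on $|\lambda|\leq2$. If $x_\nu\to x$, then the corresponding functions $F_\nu$ form a normal family, and every limit has the three properties that characterize $F$. So $F_\nu\to F$, and $U$ is continuous by \eqref{eq:okubo}.
\end{proof}

\subsection{Derivatives at special points}

On $X_g^\circ$, each $P_i$ is the projector onto a vector $\eps_i$, determined up to sign by $\ip{\eps_i}{\eps_i}=1$. So \eqref{eq:dOmega} reads
\begin{equation}\label{eq:dOmega2}
d\Omega(v,w)=\sum_i\ip{\eps_i}{v}\ip{\eps_i}{w}\,du_i.
\end{equation}
We will compute Jacobians at points where some of the $u_i$ coincide, using the local coordinates of Proposition~\ref{prop:local}.

\begin{lemma}\label{lem:derivative}
Let $g_j$ be a block of a point $x\in X_g$.
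\begin{enumerate}[(i)]
\item Suppose that $g_j$ is the product of the reflections in orthogonal roots $\alpha_1,\dots,\alpha_k$, with local coordinates $u_1,\dots,u_k$. Then at $x$ we have $\partial\Omega(v,w)/\partial u_i=\ip{\eps_i}v\ip{\eps_i}w$, where $\eps_1,\dots,\eps_k$ is an orthonormal basis of $\im P_j$ and $\eps_i$ is proportional to $G_j(z_j)^{-1}\alpha_i$.
\item Suppose that $g_j$ has length $2$, odd order $m$, and smaller angle $k/m$, with local coordinates $(z,y)$. Let $\psi(v)$ be the coordinate of $P_jv$ along the $k/m$-eigenline of the compression. Then at $x$ the form $\partial\Omega/\partial y$ is a nonzero multiple of $\psi(v)\psi(w)$ if $k=1$, and it is zero if $k>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Pi_i$ be the orthogonal projector onto $\alpha_i$. At nearby points of $X_g^\circ$, we have $F=\prod_i(\lambda-u_i)^{\Pi_i/2}\cdot G(\lambda)$, with $G$ holomorphic and invertible on a fixed disc around $z_j$. So the projector $\partial\Omega/\partial u_i$ has image spanned by $G(u_i)^{-1}\alpha_i$. As we approach $x$, the function $G$ converges to $G_j$ on the boundary of the disc, and hence inside it.

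(ii) Restrict to the $y$-axis through $x$. Let $P_\pm$ be the projectors attached to $u_\pm$. Both $P=P_++P_-$ and $C=\partial_y\Omega=\frac m2y^{m/2-1}(P_+-P_-)$ are holomorphic at $y=0$, and
\[
UP=zP+\tfrac2m\,yC,\qquad C^2=\tfrac{m^2}4\,y^{m-2}P,\qquad \partial_yU=\Theta^\top C+C\Theta.
\]
Write $C=y^{s-1}N$ with $N(0)\neq0$. The second equation gives $2s\leq m$, so $2s<m$. Multiply the third equation by $P$ on both sides, and use the first together with $P(\partial_yP)P=0$. The terms of lowest order give
\[
\tfrac{2s}m\,N=(P\Theta P)^\top N+N(P\Theta P)\qquad\text{at } y=0.
\]
On symmetric forms on the plane $\im P_j$, the operator on the right has the eigenvalues $2k/m$, $1$, and $2-2k/m$. Only the first is less than $1$, and its eigenvector is $\psi^2$. So $s=k$, and $N(0)$ is a multiple of $\psi^2$.
\end{proof}

\subsection{Nonvanishing}

When $n=4$, we write $L$ for the span of $v_1$ and $v_2$. In all the cases we consider, $\theta_2<1/2$, and so $L$ is isotropic. We will use the fact that on a plane $\im P_j$ the two isotropic lines are eigenlines of the compression, because $\Theta-\frac12$ is skew-adjoint.

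\begin{lemma}\label{lem:nonvanishing}
Let $x=(D,\rho)\in X_g$.
\begin{enumerate}[(i)]
\item If an eigenvector $v$ of $g$ lies in $\im P_j$, then $\theta(v)$ is an angle of $g_j$.
\item Let $S\subseteq V$ be an irreducible subrepresentation of $\rho$ on which every $P_j$ has rank at most $1$, and let $0\neq v\in S$. At a generic point of the stratum of $x$, we have $P_jv\neq0$ whenever $P_jS\neq0$.
\item Suppose that $n=4$ and $\theta_2<1/2$, and that $x$ has two blocks of length $2$, with smaller angles $\kappa_1$ and $\kappa_2$. If $\theta_1+\theta_2<\kappa_1+\kappa_2$, then $P_1$ and $P_2$ are both injective on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vector $v$ is an eigenvector of the compression.

(ii) By Proposition~\ref{prop:F}, the space $S$ is stable under $F$ and the $P_j$. For $k\neq j$, differentiating $P_jU=z_jP_j$ and using \eqref{eq:dU} gives $P_j\,\partial_kP_j=P_j\Theta P_k/(z_k-z_j)$. Let $J$ be the set of those $j$ for which $P_jv$ vanishes identically on the stratum. Then $P_j\Theta P_kv=0$ for $j\in J$ and all $k$. At a generic point, the span $S_0$ of the vectors $P_kv$ equals $\bigoplus_{k\notin J}P_kS$, and so it is stable under $\Theta$ and under all the $P_k$. By \eqref{eq:okubo}, the subspace $F(\lambda)S_0$ of $S$ does not depend on $\lambda$, so it is stable under $\rho$. Hence $S_0=S$, that is, $P_jS=0$ for $j\in J$.

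(iii) Suppose that $0\neq v\in L$ and $P_2v=0$. Then $v$ is an isotropic vector in the plane $\im P_1$. Since $P_1L$ is orthogonal to $v$, it equals $\CC v$. So $L=\CC v\oplus P_2L$ is a sum of isotropic lines in $\im P_1$ and $\im P_2$. The trace $\theta_1+\theta_2$ of $\Theta$ on $L$ is then the sum of an angle of $g_1$ and an angle of $g_2$, a contradiction. The argument for $P_1$ is the same.
\end{proof}

\begin{remark}\label{rem:minors}
For $n=4$, put $\psi_i=\ip{\eps_i}{\cdot}|_L$ on $X_g^\circ$. Suppose that we merge $u_i$ with $u_j$, merge the other two points, and arrive at a point that satisfies the inequality in (iii). Then $\psi_i$ and $\psi_j$ are linearly independent near that point, and so generically, by analytic continuation.
\end{remark}

\section{The canonical class}\label{sec:canonical}

In this section $g$ belongs to one of the classes in Table~\ref{tab:degrees}, so that $n\geq3$. In types $D$ and $E$, put
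\begin{equation}\label{eq:sigma}
\sigma(g)=h\cdot\Big(n-6\sum_{j=1}^n\big(\theta_j-\tfrac12\big)^2\Big).
\end{equation}
In type $H$, let $\sigma(g)$ be the average of this expression over $V$ and $V'$. For $F_4(a_1)$, put $\sigma(g)=12$. The values are listed in Table~\ref{tab:degrees}. We show that $\sigma(g)$ determines the canonical class. The tool is the Jimbo--Miwa--Ueno form \cite{JMU}. Its residues were used in a similar way by Hertling \cite{Her}, to compute the variance of the spectrum of a singularity, and by Kokotov--Korotkin--Zograf \cite{KKZ}, to find relations between divisors on Hurwitz spaces.

Let $\mathcal P=\operatorname{Proj}R_g^0$, a normal projective variety of dimension $n-2$. Pull-back identifies $\mathbb Q$-divisors on $\mathcal P$ with $\CC^\times$-invariant $\mathbb Q$-divisors on $Y_g$. Let $H$ be the ample class of $\operatorname{div}(f)/\deg f$, for $f\in R_g^0$ homogeneous of positive degree. Let $K$ be the class of the divisor of a rational $(n-1)$-form of degree $0$ on $Y_g$. A form of degree $d$ then has divisor of class $K+dH$. We have $K=K_{\mathcal P}+\Delta$, where $\Delta$ is effective and is supported where the stabilizer in $\CC^\times$ is larger than the generic one.

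\begin{proposition}\label{prop:canonical}
The class $K+(\sigma(g)-h)H$ has degree zero on general complete intersection curves in $\mathcal P$. If $\mathcal P$ is smooth, then this class is numerically trivial.
\end{proposition}

\begin{proof}
Put $\mu=\Theta-\frac12$, and consider the rational $1$-form
\[
\beta=\sum_{i<j}\tr(P_i\mu P_j\mu)\,d\log(u_i-u_j).
\]
It is regular on $X_g^\circ$ and invariant under translations and dilations. Its contraction with $\sum\partial/\partial u_i$ is zero. Since $\mu$ is skew-adjoint, we have $P_i\mu P_i=0$, and so its contraction with $E=\sum u_i\,\partial/\partial u_i$ is $\frac12\tr\mu^2$.

At a generic point of a component of $X_g\smallsetminus X_g^\circ$ there is one block of length $2$, say of order $m$ and smaller angle $k/m$, and the other blocks are reflections. Let $u_\pm=z\pm y^{m/2}$ and $P=P_++P_-$. For any other point $u_j$, the two terms of $\beta$ that pair $u_j$ with $u_\pm$ add up to
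\[
\tr\big((U-u_j)^{-1}P\,(d\Omega-du_j)\,\mu P_j\mu\big),
\]
where the inverse is taken on $\im P$. This is holomorphic. The term that pairs $u_+$ with $u_-$ is $\frac12\tr(P\mu P\mu)\cdot\frac m2\,dy/y$. So $\beta$ is the sum of a holomorphic form and
\begin{equation}\label{eq:residue}
\frac m2\Big(\frac12-\frac km\Big)^2\,\frac{dy}y.
\end{equation}

We now choose a form $\hat\beta$ whose residue on each such component is $m/2-1$. In types $D$ and $E$, where $m\in\{2,3\}$, take $\hat\beta=12\beta$. In type $H$, take $\hat\beta=6(\beta+\beta')$; for $m=5$ the residue is $15(\frac9{100}+\frac1{100})=\frac32$.

The group $F_4$ has two quotients $\Symm_3$, each of which kills one class of reflections. So every reduced factorization has two long and two short reflections, and the product of either pair has order $3$. Say that $u_1,u_2$ are long and $u_3,u_4$ are short, and take
\[
\hat\beta=8\beta+\tfrac19\,d\log\big((u_1-u_2)(u_3-u_4)\big).
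\]
The residues for $m=2,3,4$ are $0$, $\frac13+\frac16$, and $1$. The contraction with $E$ is $\frac{16}9+\frac29=2$. In all cases, therefore, $\hat\beta(E)=n-\sigma(g)/h$.

Let $\varpi$ be a rational $(n-1)$-form of degree $0$ on $Y_g$, and write $\varpi\wedge d(\sum u_i)=J\,du_1\wedge\dots\wedge du_n$. The function $J$ is defined up to sign and has degree $(1-n)h$. Consider
\[
\eta=d\log J+\hat\beta+\frac{\sigma(g)-h}{\deg f}\,d\log f.
\]
This form is invariant under translations and dilations, and its contractions with both generators vanish. So it is the pull-back of a rational $1$-form on $\mathcal P$. Since $du_+\wedge du_-=\pm m\,y^{m/2-1}dz\wedge dy$, the residue divisor of $\eta$ is
\[
\operatorname{div}\varpi+\frac{\sigma(g)-h}{\deg f}\operatorname{div}f.
\]
Outside codimension two, $\eta$ is locally the sum of a holomorphic form and a constant times $d\log$ of a coordinate. The same then holds on $\mathcal P$, because there the quotient map is locally a submersion followed by raising one coordinate to a power. The first assertion now follows from the residue theorem on a curve.

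If $\mathcal P$ is smooth, write the residue divisor as $\sum r_\Gamma\Gamma$ and choose local equations $f_\Gamma$. The local forms $\eta-\sum r_\Gamma\,d\log f_\Gamma$ are holomorphic, by Hartogs' theorem. Hence $\sum r_\Gamma c_1(\Gamma)=0$ in $H^1(\mathcal P,\Omega^1_{\mathcal P})$.
\end{proof}

\begin{corollary}[criterion for a polynomial ring]\label{cor:criterion}
Suppose that $Y_g\smallsetminus\{o\}$ is smooth. If $f_1,\dots,f_{n-1}\in R_g^0$ are homogeneous and algebraically independent, and if $h+\sum\deg f_i=\sigma(g)$, then $R_g^0=\CC[f_1,\dots,f_{n-1}]$.
\end{corollary}

\begin{proof}
The divisor of $df_1\wedge\dots\wedge df_{n-1}$ is effective, of class $K+(\sigma(g)-h)H$. By Proposition~\ref{prop:canonical}, it is zero. So the map $f=(f_i)\colon Y_g\to\CC^{n-1}$ is \'etale away from $o$. The fiber $f^{-1}(0)$ is a union of $\CC^\times$-orbits, so it is $\{o\}$, and hence the homogeneous map $f$ is finite. Then $Y_g\smallsetminus\{o\}$ is a connected covering of the simply connected space $\CC^{n-1}\smallsetminus\{0\}$. Thus $f$ is finite and birational, and so it is an isomorphism.
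\end{proof}

\section{The degrees of quasi-Coxeter elements}\label{sec:cases}

We prove Theorem~\ref{thm:main} by induction on the rank. Neither $E_8$ nor $H_4$ is a component of a proper parabolic subgroup of an irreducible group. So by Proposition~\ref{prop:local} we may assume that $Y_g\smallsetminus\{o\}$ is smooth.

In every non-exceptional row of Table~\ref{tab:degrees}, the listed degrees add up to $\sigma(g)$. By Corollary~\ref{cor:criterion}, it is enough to find entries of $\Omega$ (or $\Omega'$) of degrees $d_1(g),\dots,d_{n-1}(g)$ whose differentials are linearly independent at one point. We choose points at which the Jacobian matrix is block triangular.

\subsection{The classes $F_4(a_1)$ and $H_4(4)$}\label{sec:double}

Here $e_1=e_2=1$. In $F_4$ all angles of blocks of length $2$ are at least $1/4$, while $\theta_1+\theta_2=1/3$. In $H_4$ they are at least $1/5$, while $\theta_1+\theta_2=1/5$. By Remark~\ref{rem:minors}, the linear forms $\psi_1,\dots,\psi_4$ on $L$ are generically pairwise independent. So any three of their squares are independent. By \eqref{eq:dOmega2}, the three entries of $\Omega|_L$ are algebraically independent. Their degrees are $2,2,2$.

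\subsection{The classes $H_3(1)$, $H_4(1)$, and $H_4(3)$}\label{sec:H}

The argument of this subsection applies also to $H_4(5)$, and we record the outcome for later use.

In type $H$, some two factors of a reduced factorization have a product of order $5$, since otherwise their roots would have an integral Gram matrix. By Hurwitz moves, we may assume that $c=t_1t_2$ has order $5$. We name the two representations so that the smaller angle of $c$ is $2/5$ in $V$ and $1/5$ in $V'$.

If $n=4$, we may also assume that $t_3$ and $t_4$ do not commute. Indeed, Hurwitz moves conjugate $(t_1,t_2,t_3)$ by any power of $ct_3$. Suppose that $t_4$ commuted with all the resulting conjugates of $t_3$. The real span of their roots would be orthogonal to the root of $t_4$, and stable under $ct_3$ and $t_3$. Being stable under $c$, it would contain the plane of $c$ or be orthogonal to it. So it would be stable under $W$, which is impossible.

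\begin{lemma}\label{lem:H}
The functions $\Omega'(v_1',v_1')$ and $\Omega(v_1,v_j)$, for $1\leq j\leq n-2$, are algebraically independent.
\end{lemma}

\begin{proof}
We work on the stratum with blocks $c,t_3,\dots,t_n$ at the points $z,u_3,\dots,u_n$, with transverse coordinate $y$. Let $f$ be the restriction to this stratum of either $\Omega(v_1,v_1)$ or $\Omega'(v'_1,v'_1)$, and let $\theta<1/5$ be the angle of the vector used. Then $f$ is translation-invariant and homogeneous of degree $2\theta$ in the points. It is not constant, by \eqref{eq:dOmega} and Lemma~\ref{lem:nonvanishing}(i).

We claim that no partial derivative of $f$ vanishes identically. This is clear for $n=3$. For $n=4$, a vanishing partial derivative would make $f$ a nonzero multiple of $(u_3-u_4)^{2\theta}$, $(u_3-z)^{2\theta}$, or $(u_4-z)^{2\theta}$. Near the point with blocks $c$ and $t_3t_4$, we have $u_3,u_4=\tilde z\pm\tilde y^{m/2}$ with $m\in\{3,5\}$. None of the three functions is holomorphic in $\tilde y$, which proves the claim.

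At a generic point of the stratum we therefore have $\ip{\eps_i}{v_1}\neq0$ for $i\geq3$. Also, the projection of $v_1'$ to the block $c$ is not isotropic, so both of its coordinates are nonzero. By Lemma~\ref{lem:derivative}(ii), $\partial_y\Omega'(v_1',v_1')\neq0$, while $\partial_y\Omega=0$. This finishes the proof for $n=3$. For $n=4$, the Jacobian of $\Omega(v_1,v_1)$ and $\Omega(v_1,v_2)$ with respect to $u_3,u_4$ is
\[
\ip{\eps_3}{v_1}\ip{\eps_4}{v_1}\cdot\det\big(\ip{\eps_i}{v_j}\big)_{i=3,4;\ j=1,2}.
\]
The determinant is nonzero near the point with blocks $c$ and $t_3t_4$, by Lemma~\ref{lem:nonvanishing}(iii), since $\theta_1+\theta_2\leq\frac12<\frac25+\frac15$.
\end{proof}

The degrees obtained are $2,2$ for $H_3(1)$; $2,6,10$ for $H_4(1)$, whichever representation is called $V$; and $2,2,6$ for $H_4(3)$. For $H_4(5)$ they are $2,2,4$.

\subsection{Points with cyclic symmetry}\label{sec:cyclic}

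We next treat $E_6(a_1)$, $E_7(a_1)$, $E_7(a_2)$, $E_7(a_3)$, $E_8(a_1)$, $E_8(a_2)$, $E_8(a_5)$, and $H_4(2)$. The points we use are pull-backs of hypergeometric local systems with finite monodromy, of the kind classified by Beukers and Heckman \cite{BH}. We construct them directly.

If $t$ is the reflection in a root $\alpha$ of square length $2$, and $c\in W$, then $tc-c$ has rank one and
\begin{equation}\label{eq:charpoly}
\det(\lambda-tc)=\det(\lambda-c)\cdot\Big(1+\sum_{j\geq1}\ip\alpha{c^j\alpha}\lambda^{-j}\Big).
\end{equation}
In type $E_n$, let $\alpha$ be a simple root whose deletion leaves the parabolic subgroup $\Symm_r\times\Symm_s$, with $(r,s)$ as in Table~\ref{tab:cyclic}. The projections of $-\alpha$ to the two factors are fundamental weights. They correspond to a subset $I$ of an $r$-set and to a point of an $s$-set, where $\#I=2$ if $s>1$ and $\#I=3$ if $s=1$. Label these sets by $\ZZ/r\ZZ$ and $\ZZ/s\ZZ$ so that $I$ is as in the table, and let $c$ add $1$ to all labels. Then $\det(\lambda-c)=(\lambda^r-1)(\lambda^s-1)/(\lambda-1)$, and
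\[
\ip\alpha{c^j\alpha}=2-\#\big(I\smallsetminus(I+j)\big)-\begin{cases}0&\text{if } s\mid j,\\ 1&\text{otherwise.}\end{cases}
\]
The element $a=tc$ is quasi-Coxeter. Its characteristic polynomial is palindromic, so it is determined by \eqref{eq:charpoly} and the values shown in the table.

\begin{table}[ht]
\[
\begin{array}{|l|c|l|l|l|}
\hline
\text{class} & (r,s) & I & \ip\alpha{c^j\alpha},\ j=1,2,\dots & \det(\lambda-tc)\\ \hline
E_6(a_1) & (5,2) & \{0,2\} & -1,1,0 & \Phi_9\\
E_7(a_1) & (5,3) & \{0,2\} & -1,0,1 & \Phi_2\Phi_{14}\\
E_7(a_2) & (7,1) & \{0,3,6\} & 0,-1,1 & \Phi_2\Phi_6\Phi_{12}\\
E_7(a_3) & (7,1) & \{0,2,4\} & -1,1,0 & \Phi_2\Phi_6\Phi_{10}\\
E_8(a_1) & (7,2) & \{0,2\} & -1,1,-1,0 & \Phi_{24}\\
E_8(a_2) & (7,2) & \{0,3\} & -1,0,0,1 & \Phi_{20}\\
E_8(a_5) & (8,1) & \{0,3,6\} & -1,0,1,-1 & \Phi_{15}\\ \hline
\end{array}
\]
\caption{Data for the points with cyclic symmetry; $\Phi_m$ is the $m$th cyclotomic polynomial.}
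\label{tab:cyclic}
\end{table}

In each row $r$ is prime to $h$, so $g=a^r$ lies in the named class. For $H_4(2)$, take $r=4$. The roots of $H_4$ are the vertices of the $600$-cell. Let $\alpha$ be a vertex of one of its tetrahedra, and let $c\in W$ permute the vertices of this tetrahedron cyclically. Then $\det(\lambda-c)=\lambda^4-1$, and $\ip\alpha{c^j\alpha}=\varphi=\frac{1+\sqrt5}2$ for $j=1,2,3$. So $-a=-tc$ has characteristic polynomial $\lambda^4-\varphi\lambda^3+\varphi\lambda^2-\varphi\lambda+1$. It has order $15$ and exponents $1,4,11,14$, and the same holds for $g=a^4$.

In all cases, take the local system on $\CC\smallsetminus\{0,1\}$ with monodromy $t$ around $1$ and $c$ around $0$, and pull it back by $\lambda\mapsto\lambda^r$. The result has the reflections $c^jtc^{-j}$ at the $r$th roots of unity and the element $c^r$, of length $n-r$, at the origin. It is thus a point $x\in X_g$.

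Choose $k$ with $kr\equiv1\pmod h$, so that $a=\pm g^k$. Rotating $x$ through $2\pi/r$ conjugates its monodromy by $a$, in the same sense in which a full turn conjugates it by $g=a^r$. Hence the rotation through $2\pi(1/r-k)$ fixes $x$. This rotation is the action of $\zeta=\exp\big(2\pi i(1-kr)/rh\big)$, which is a primitive $r$th root of unity.

Let $v$ be an eigenvector of $g$. If $\partial\Omega(v,v)/\partial u_i=\ip{\eps_i}v^2$ vanishes for one of the points $u_i\neq0$, then by symmetry it vanishes for all of them. Then $\theta(v)$ is an angle of $c^r$, by Lemma~\ref{lem:nonvanishing}(i). But in our cases $g$ and $c^r$ have no common angle. It follows that $d\Omega(v,w)\neq0$ at $x$ for \emph{all} eigenvectors $v$ and $w$, and likewise for $\Omega'$.

The differential at $x$ of a function of degree $d$ is a $\zeta^d$-eigenvector for the action of $\zeta$. So entries whose degrees are distinct modulo $r$ have independent differentials. For the classes at hand, each of $d_1(g),\dots,d_{n-1}(g)$ is a sum of two exponents (for $H_4(2)$, use $1+1$ and $1+4$ in $V$, and $2+2$ in $V'$). These degrees are distinct modulo $r$, except that in $E_7(a_1)$ the degree $6$ occurs twice.

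For $E_7(a_1)$, write $v_{(e)}$ for an eigenvector of exponent $e$. We must separate $\Omega(v_{(1)},v_{(5)})$ from $\Omega(v_{(3)},v_{(3)})$. The block $c^5$ at the origin has order $3$; let $P_0$ be its projector. Its coordinate $y$ satisfies $4y^3=(u_+-u_-)^2$. So $\zeta$ multiplies $y$ by a fifth root of unity whose cube is $\zeta^{28}$, that is, by $\zeta$. Therefore $\partial_y\Omega(v,v)=0$ unless $2e(v)\equiv1\pmod5$. So the linear form $\psi$ of Lemma~\ref{lem:derivative}(ii) kills all $v_{(e)}$ with $e\neq3,13$. Now $\psi=\ip\nu\cdot$ for a nonzero $\nu\in\im P_0$. If $\psi(v_{(3)})=0$, then $\nu$ is a multiple of $v_{(1)}$, contrary to Lemma~\ref{lem:nonvanishing}(i). Hence
\[
\partial_y\Omega(v_{(3)},v_{(3)})\neq0\qquad\text{and}\qquad\partial_y\Omega(v_{(1)},v_{(5)})=0,
\]
and the two differentials are independent.

\subsection{Gluing along short roots}\label{sec:glue}

We now treat $D_n(a,b)$, $E_6(a_2)$, $E_7(a_4)$, $E_8(a_3)$, and $E_8(a_7)$. We write each of them as a direct sum $g=g_S\oplus g_T$ of quasi-Coxeter elements of two smaller groups, acting on spaces $S$ and $T$:
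\[
\begin{array}{|c||c|c|c|c|c|}
\hline
g & D_n(a,b) & E_6(a_2) & E_7(a_4) & E_8(a_7) & E_8(a_3)\\ \hline
g_S & B_a & F_4(a_1) & F_4(a_1) & F_4(a_1) & F_4\\
g_T & B_b & A_2 & C_3 & F_4 & F_4\\
k & 1 & 2 & 2 & 2 & 2\\ \hline
\end{array}
\]
Here the name of a root system stands for its Coxeter class. Give long roots square length $2$ and short roots square length $1$, and regard the roots of $A_2$ as short. Choose reduced factorizations of $g_S$ and $g_T$ in which the short roots come last. There are $k$ of these in each, say $\alpha_1,\dots,\alpha_k\in S$ and $\beta_1,\dots,\beta_k\in T$. When $k=2$, choose signs so that $\ip{\alpha_1}{\alpha_2}=\ip{\beta_1}{\beta_2}=-\frac12$.

The long roots of the two factorizations and the $2k$ vectors $\alpha_j\pm\beta_j$ have square length $2$ and integral inner products. The reflections in the orthogonal vectors $\alpha_j\pm\beta_j$ have the same product as those in $\alpha_j$ and $\beta_j$. So we obtain a reduced factorization of $g_S\oplus g_T$ in a simply laced Weyl group that it generates. For $k=1$ this group is $D_n$. For $k=2$ its root lattice has determinant $\det(1-g)=9-n$, so it is $E_n$. The characteristic polynomial shows that the class is the one named.

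Consider the stratum whose blocks are the long reflections and the $k$ commuting pairs. Its points give points of $X_{g_S}^\circ$ and $X_{g_T}^\circ$, which range over open sets, and $F$ is the direct sum of the two corresponding functions. Let $u_j^\pm$ be the local coordinates of the $j$th pair. Let $\eps_j^S\in S$ and $\eps_j^T\in T$ be the unit vectors attached to $\alpha_j$ and $\beta_j$. By Lemma~\ref{lem:derivative}(i), the vectors attached to $u_j^\pm$ are exchanged by $1_S\oplus(-1_T)$ up to sign. Being orthonormal, they are $(\eps_j^S\pm\eps_j^T)/\sqrt2$. Consequently, $d\Omega|_S$ and $d\Omega|_T$ are given by \eqref{eq:dOmega2} for $g_S$ and $g_T$, with $\frac12(du_j^++du_j^-)$ in the place of $du_j$, while
\[
d\Omega(v,w)=\frac12\sum_{j=1}^k\ip{\eps_j^S}v\ip{\eps_j^T}w\,(du_j^+-du_j^-)\qquad(v\in S,\ w\in T).
\]
In this subsection, let $v_i$ and $w_i$ be eigenbases of $S$ and $T$, ordered by angle. At a generic point, $v_1$ and $w_1$ pair nontrivially with all the unit vectors in their spaces, by Lemma~\ref{lem:nonvanishing}(ii). For both classes of $F_4$, the two forms $\psi_i$ attached to long roots are generically independent, and so are the two attached to short roots. This follows from Remark~\ref{rem:minors}, since $\theta_1+\theta_2\leq\frac12<\frac13+\frac13$. We take three families of functions.
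\begin{enumerate}[(a)]
\item The functions $\Omega(v_1,v_i)$ for $i<\dim S$, if $g_S$ is a Coxeter element, and the three functions of \S\ref{sec:double} if it is $F_4(a_1)$. They are independent on $X_{g_S}$, by \eqref{eq:dOmega2}.
\item The functions $\Omega(w_1,w_i)$ for $i\leq\dim T-k$. Their Jacobian with respect to the long points of $g_T$ is nonzero. For $A_2$, $C_3$, and $F_4$, this follows from what was just said. For $B_b$, a zero Jacobian would put $\eps_1^T$ in the span of $w_1,\dots,w_{b-1}$, which is $w_1^\perp$.
\item The functions $\Omega(v_i,w_1)$ for $i\leq k$. Their Jacobian with respect to the differences $u_j^+-u_j^-$ is nonzero, for the same reasons.
\end{enumerate}
Only family (c) involves the differences $du_j^+-du_j^-$, and only family (b) involves the long points of $g_T$. So these $n-1$ functions are independent. Their degrees are as follows, in agreement with Table~\ref{tab:degrees}.
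\[
\begin{array}{|c||c|c|c|c|c|}
\hline
 & D_n(a,b) & E_6(a_2) & E_7(a_4) & E_8(a_7) & E_8(a_3)\\ \hline
\text{(a)} & ih/a,\ 0<i<a & 2,2,2 & 2,2,2 & 4,4,4 & 2,6,8\\
\text{(b)} & jh/b,\ 0<j<b & \text{none} & 2 & 2,6 & 2,6\\
\text{(c)} & h/2a+h/2b & 3,3 & 2,2 & 3,3 & 2,6\\ \hline
\end{array}
\]

\subsection{The class $E_8(a_4)$}

We glue in a similar way along a block of three orthogonal roots. Let $\omega=e^{2\pi i/3}$. Give $\CC^3$ a basis $a,b,\delta$ and the positive definite Hermitian form with
\[
(a,a)=(b,b)=2,\qquad(\delta,\delta)=\tfrac43,\qquad(a,b)=(b,\delta)=\tfrac{2i}{\sqrt3},\qquad(a,\delta)=0.
\]
Its real part makes $\CC^3$ a Euclidean space. Add an orthogonal plane spanned by simple roots $\beta,\gamma$ of type $G_2$, with square lengths $\frac23$ and $2$. The eight vectors
\[
a,\quad\omega a,\quad b,\quad\omega b,\quad\delta+\beta,\quad\omega\delta+\beta,\quad\omega^2\delta+\beta,\quad\gamma
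\]
have square length $2$ and integral inner products, and the three vectors $\omega^k\delta+\beta$ are orthogonal. Let $r_a,r_b,r_\delta$ be the complex reflections of $\CC^3$ that multiply $a,b,\delta$ by $\omega,\omega,-1$, respectively. In a suitable order, the product of the eight real reflections is
\[
g=r_a\cdot r_b\cdot(r_\delta t_\beta)\cdot t_\gamma.
\]
The characteristic polynomial of $r_ar_br_\delta$ on $\CC^3$ is
\[
(\lambda-\omega)^2(\lambda+1)+\omega\lambda(\lambda+1)-(1-\omega)\lambda(\lambda-\omega)=\lambda^3+\omega^2.
\]
So $g$ has characteristic polynomial $\Phi_{18}\Phi_6$. Hence the eight vectors span the lattice $E_8$, and $g$ is in the class $E_8(a_4)$.

Take a generic point of the stratum with the four blocks displayed above, and call their projectors $P_a,P_b,P_\delta,P_\gamma$. Its monodromy decomposes $V$ into irreducibles $S\oplus\bar S\oplus T$, where $S\cong\CC^3$. The exponents on these summands are $\{1,7,13\}$, $\{5,11,17\}$, and $\{3,15\}$. Again write $v_{(e)}$ for an eigenvector of exponent $e$, and put $\Omega_{e,e'}=\Omega(v_{(e)},v_{(e')})$. Lemma~\ref{lem:nonvanishing}(ii) applies to each summand.

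The local coordinates are $(z_a,y_a)$, $(z_b,y_b)$, $(u_0,u_1,u_2)$, and $u_\gamma$. The $\frac13$-eigenlines of the compressions for $r_a$ and $r_b$ are $P_aS$ and $P_bS$. Multiplication by $\omega$ on $\CC^3$ commutes with the monodromy, and acts on $S,\bar S,T$ by $\omega,\omega^2,1$. By Lemma~\ref{lem:derivative}(i), we may assume that it permutes $\eps_0,\eps_1,\eps_2$ cyclically. Put $s_j=\sum_k\omega^{jk}u_k$. Lemma~\ref{lem:derivative} then shows that our differentials involve only the following coordinates:
\[
\begin{array}{|c|c|c|c|c|}
\hline
\Omega_{1,3} & \Omega_{3,5} & \Omega_{3,3} & \Omega_{1,1},\ \Omega_{1,7} & \Omega_{1,5},\ \Omega_{1,11}\\ \hline
s_2 & s_1 & u_\gamma,\ s_0 & y_a,\ y_b,\ s_1 & z_a,\ z_b,\ s_0\\ \hline
\end{array}
\]
The Jacobian matrix with respect to $s_2$, $s_1$, $u_\gamma$, $(y_a,y_b)$, $(z_a,z_b)$ is block triangular. Its first three diagonal entries are nonzero by Lemma~\ref{lem:nonvanishing}(ii), and so are $P_av_{(1)}$ and $P_bv_{(1)}$.

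Suppose that the fourth block is singular. Then $P_a$ and $P_b$ kill a nonzero combination of $v_{(1)}$ and $v_{(7)}$, which therefore spans $P_\delta S$. This combination is orthogonal to $v_{(5)}$. The lines $P_\delta S$ and $P_\delta\bar S$ are dual, so $P_\delta v_{(5)}=0$, contrary to Lemma~\ref{lem:nonvanishing}(ii). In the same way, if the fifth block is singular, then $P_\delta\bar S$ lies in the span of $v_{(5)}$ and $v_{(11)}$, and $P_\delta v_{(1)}=0$. So the seven functions are independent. Their degrees are $4,8,6,2,8,6,12$.

\subsection{The class $E_8(a_6)$}

We use the standard embedding of $W(H_4)$ in $W(E_8)$ (see \cite{MP}). The reflection representation of $E_8$ restricts to $V\oplus V'$. Each reflection of $H_4$ becomes the product of the reflections in two orthogonal roots, and these have nonzero components in both $V$ and $V'$. An element $g_0$ of class $H_4(4)$ becomes an element $g$ with characteristic polynomial $\Phi_{10}^2$, which is in the class $E_8(a_6)$ by (Q3). Let $L\subset V$ and $L'\subset V'$ be the eigenspaces with exponents $1$ and $3$. We take the three entries of $\Omega$ on $L\times L$, of degree $2$, and the four entries on $L\times L'$, of degree $4$.

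The points of $X_{g_0}^\circ$ form a stratum of $X_g$ with four blocks, and with local coordinates $u_j^\pm$. Along this stratum, the first three functions are independent by \S\ref{sec:double}, and the other four vanish. By Lemma~\ref{lem:derivative}(i), the differentials of the latter are
\[
d\Omega(v,w)=\sum_{j=1}^4c_j\,\psi_j(v)\psi_j'(w)\,(du_j^+-du_j^-)\qquad(v\in L,\ w\in L'),
\]
with all $c_j\neq0$. So it suffices to prove that the four tensors $\psi_j\otimes\psi_j'$ are independent at a generic point of $X_{g_0}$. In the rest of the argument, $\Omega$ and $\Omega'$ refer to $g_0$.

We already know that the entries of $\Omega|_L$ are coordinates on $Y_{g_0}$. By Lemma~\ref{lem:derivative}(ii), every block of length $2$ and order $5$ therefore has smaller angle $1/5$ in $V$, and so $2/5$ in $V'$. Hence all angles in $V'$ of blocks of length $2$ are at least $1/3$. Since $\theta_1'+\theta_2'=\frac35<\frac23$, Lemma~\ref{lem:nonvanishing}(iii) applies to $V'$. Thus the $\psi_j'$, like the $\psi_j$, are generically pairwise independent.

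Suppose that the four tensors are generically dependent. Then a nonzero bilinear form vanishes on all four pairs $(\psi_j,\psi_j')$. It cannot have rank one, so $\psi_j'=s_jM\psi_j$ for some isomorphism $M$ and scalars $s_j$. Because $L$ and $L'$ are isotropic, $\sum\psi_j^2=0$ and $\sum\psi_j'^2=0$. The first of these is the only linear relation among the $\psi_j^2$, so $s_j^2$ does not depend on $j$. It follows that the quadratic forms
\[
Q(\xi)=\det\big(\xi(\Omega)|_L\big)\qquad\text{and}\qquad Q'(\xi)=\det\big(\xi(\Omega')|_{L'}\big)
\]
on tangent vectors $\xi$ are proportional at generic points of $X_{g_0}$, and hence at all points. The radical of $Q$ is always the direction of translation. Consider a point with two blocks of length $2$, one of which has order $5$ and coordinates $(z,y)$; it exists by \S\ref{sec:H}. There $\partial_y\Omega'=0$, so $\partial_y$ is in the radical of $Q'$ but not in that of $Q$. This forces $Q'=0$. But $Q'(\partial_z)\neq0$ by Lemma~\ref{lem:nonvanishing}(iii), a contradiction.

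This completes the proof of Theorem~\ref{thm:main} for the non-exceptional classes.

\section{The three exceptional classes}\label{sec:exceptions}

Let $g$ be in one of the classes $E_8(a_8)$, $H_4(8)$, $H_4(5)$. As before, $Y_g\smallsetminus\{o\}$ is smooth. The element $-1\in\CC^\times$ acts as conjugation by $g^{h/2}=-1$, so it acts trivially.

\begin{lemma}\label{lem:stab}
The stabilizers in $\CC^\times/\{\pm1\}$ of the points of $Y_g\smallsetminus\{o\}$ are trivial for $E_8(a_8)$ and $H_4(8)$, and have order at most $2$ for $H_4(5)$.
\end{lemma}

\begin{proof}
Suppose that $\zeta$ fixes $x\neq o$, and let $r$ be the order of $\zeta^2$. If the prime $h/2$ divides $r$, then all $h$th roots of unity fix $x$. So the blocks of $x$ commute with $g$, which contradicts (Q2). Hence $\zeta^h$ has order $r$.

Let $M$ multiply each eigenvector $v$ by $\zeta^{e(v)}$. At $x$ we have $M^\top UM=U$ and $M^\top M=\zeta^h$, so $M^{-1}UM=\zeta^{-h}U$. Thus $M$ permutes the eigenspaces of $U$ with nonzero eigenvalue in cycles of length $r$. The spectrum of $M$ therefore contains a coset of the group of $r$th roots of unity. So the integers $(e_j-1)/2$ represent all residues modulo $r$. These integers are $0,2$ in the first two cases and $0,1,3,4$ in the third.
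\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
By Lemma~\ref{lem:stab}, the variety $\mathcal P$ is smooth, $\mathcal L=2H$ is an ample line bundle, and $R_g^0$ is its ring of sections. By Proposition~\ref{prop:canonical}, $-K_{\mathcal P}$ is numerically equivalent to $5\mathcal L$ for $E_8(a_8)$, where $\dim\mathcal P=6$, and to $\mathcal L$ for $H_4(8)$, where $\dim\mathcal P=2$. On a Fano manifold, numerical and linear equivalence agree. So in both cases $-K_{\mathcal P}=(\dim\mathcal P-1)\mathcal L$.

By \eqref{eq:mult}, the degree of $\mathcal L$ is $\Fred(g)/(3^{n-1}n!)$. We have $\Fred(g)=\sum_t\Fred(tg)$, summed over all reflections $t$. The element $tg$ has the eigenvalue $e^{2\pi i/6}$ with multiplicity at least $n/2-1$. By the classification, this forces the block $tg$ to be of class $E_7(a_4)$ in the first case and $H_3(1)$ in the second. By Section~\ref{sec:cases} and \eqref{eq:mult}, these have $3^6\cdot7!$ and $54$ reduced factorizations. So the degrees of $\mathcal L$ are
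\[
\frac{120\cdot3^6\cdot7!}{3^7\cdot8!}=5\qquad\text{and}\qquad\frac{60\cdot54}{3^3\cdot4!}=5.
\]
A surface with ample anticanonical class of degree $5$ is the quintic del Pezzo surface. By Fujita's theorem \cite{Fuj}, a polarized manifold of dimension $d\geq3$ and degree $5$ with $-K=(d-1)\mathcal L$ is a linear section of $\mathrm{Gr}(2,5)\subset\PP^9$. For $d=6$, it is the Grassmannian itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Here we use the value $\Fred(g)=2250$ from \cite[\S6.2]{DLM}. For a graded subring $S\subseteq R_g^0$, put $\operatorname{mult}(S)=\lim_{q\to1}(1-q^2)^3\Hilb(S;q)$. By \eqref{eq:mult}, $\operatorname{mult}(R_g^0)=3/4$. Lemma~\ref{lem:H} gives algebraically independent elements $a,a',b$ of degrees $2,2,4$, and $\operatorname{mult}(\CC[a,a',b])=1/2$. The degree of the corresponding extension of fraction fields is thus at most $3/2$, so it is $1$. In particular, the surface $\mathcal P$ is rational.

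By Lemma~\ref{lem:stab}, $\mathcal P$ has at worst nodes and $\mathcal L=4H$ is an ample line bundle, with $\mathcal L^2=3$. By Proposition~\ref{prop:canonical}, $K_{\mathcal P}\cdot\mathcal L\leq K\cdot\mathcal L=-9/2$. So $h^2(\mathcal L)=0$, and the Riemann--Roch theorem gives $h^0(\mathcal L)\geq1+\frac12(3+\frac92)>4$. Choose $b'\in R_g^0$ of degree $4$ outside $\CC[a,a',b]$, and let $S$ be the subring generated by $a,a',b,b'$. It has a single irreducible relation, of some degree $2e\geq6$. Since $e/4=\operatorname{mult}(S)\leq3/4$, we get $e=3$.

The sections $a^2,aa',a'^2,b,b'$ of $\mathcal L$ therefore map $\mathcal P$ birationally onto a surface of degree $3=\mathcal L^2$. Since $\mathcal L$ is ample, a base point would lower this degree, so there is none. Thus $R_g^0$ is the normalization of $S$.

The relation has the form $lb+l'b'+p=0$, where $l,l'$ are linear and $p$ is cubic in $a,a'$. If $l$ and $l'$ are proportional, a change of variables turns it into $ab'+a'^3=0$. Then $S$ is normal and has a line of singular points, whereas $Y_g\smallsetminus\{o\}$ is smooth. So $l$ and $l'$ are independent, and a change of variables turns the relation into $ab'-a'b=0$. This ring is normal, so it equals $R_g^0$.
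\end{proof}

\section{Counting factorizations}\label{sec:enum}

If the points of a configuration are among the $N$th roots of unity, we choose the standard system of loops around these. Then rotation through $2\pi/N$, in the appropriate sense, acts on factorizations by
\begin{equation}\label{eq:rotation}
(g_1,\dots,g_N)\longmapsto(gg_Ng^{-1},g_1,\dots,g_{N-1}).
\end{equation}
This rotation is the action of a primitive $Nh$th root of unity in $\CC^\times$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The formula is \eqref{eq:mult}. For cyclic sieving we follow the argument of \cite{Dou}. All the rings in Theorem~\ref{thm:main} are Cohen--Macaulay, so $R_g$ is a graded free module over $\CC[\operatorname{Sym}^n\CC]$. The degrees of a homogeneous basis are recorded by the stated polynomial. This basis restricts to a basis of the functions on the fiber of $LL$ above the $n$th roots of unity. So the polynomial is the character of the $nh$th roots of unity acting on this fiber. The fiber is $\Red(g)$, with the action \eqref{eq:rotation}.
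\end{proof}

For the exceptional classes $E_8(a_8)$, $H_4(8)$, and $H_4(5)$, the Hilbert series of $R_g$ are
\[
\frac{1+3q^2+q^4}{(1-q^2)^7(1-q^6)},\qquad\frac{1+3q^2+q^4}{(1-q^2)^3(1-q^6)},\qquad\frac{1+q^2+q^4}{(1-q^2)(1-q^4)^2(1-q^{10})}.
\]
So the product formula acquires an extra factor $5$, $5$, or $3$.

We prove Theorem~\ref{thm:chapoton} by realizing the factorizations as the zeros of a vector field. Counting the solutions of a deformed system of parameters is also the method behind the parking spaces of \cite{ARR}.

\begin{proof}[Proof of Theorem~\ref{thm:chapoton}]
For a polynomial $p$, consider the vector field $\xi_p=\sum_ip(u_i)\,\partial/\partial u_i$ on $X_g^\circ$. At a generic point of $X_g\smallsetminus X_g^\circ$, with $u_\pm=z\pm y^{m/2}$, the functions
\[
\xi_p(z)=\frac{p(u_+)+p(u_-)}2\qquad\text{and}\qquad\xi_p(y)=\frac{2y}m\cdot\frac{p(u_+)-p(u_-)}{u_+-u_-}
\]
are holomorphic. So $\xi_p$ extends to $X_g$. In the local product of Proposition~\ref{prop:local}(ii), it is the sum of the corresponding fields on the factors.

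Let $x$ lie above $\sum n_jz_j$. Applied to the sum of those $u_i$ that are near $z_j$, the field $\xi_p$ gives $n_jp(z_j)$ at $x$. So $\xi_p$ can vanish at $x$ only if all the $z_j$ are roots of $p$. Conversely, suppose that they are simple roots. Grade the $j$th factor so that $u_i-z_j$ has weight $1$, and let $E_j$ be its Euler field. Then $\xi_p$ is the sum of $\sum_jp'(z_j)E_j$ and of terms that raise the weight. Hence $\xi_p$ vanishes at $x$, and its linear part is triangular with nonzero eigenvalues. So $x$ is a simple zero.

Now take $p(u)=u^{k+1}-1$. By Proposition~\ref{prop:local}(i), the zeros of $\xi_p$ are in bijection with the factorizations $g=g_0\cdots g_k$ to be counted. Let $f_1,\dots,f_n$ be homogeneous generators of $R_g$. Since the zeros are simple, the ring of functions on them is $R_g/(\xi_p(f_1),\dots,\xi_p(f_n))$. The leading form of $\xi_p(f_i)$ is $\xi_{u^{k+1}}(f_i)$, of degree $kh+d_i(g)$. These leading forms vanish simultaneously only at $o$, so they form a regular sequence. The associated graded ring of the quotient therefore has Hilbert series
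\[
\prod_{i=1}^n\frac{1-q^{kh+d_i(g)}}{1-q^{d_i(g)}}.
\]
Each $(k+1)h$th root of unity multiplies $\xi_p$ by a scalar and so permutes its zeros. The series above is the character of this permutation action, which is given by \eqref{eq:rotation}.
\end{proof}

\section{Algebraic Frobenius manifolds}\label{sec:frob}

We refer to \cite{Dub} for the terminology of this section.

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
By Lemma~\ref{lem:nonvanishing}(ii), all the numbers $\ip{\eps_i}v$ are nonzero on a dense open subset of $X_g^\circ$. On this subset, take the product in which the fields $\partial_i=\partial/\partial u_i$ are orthogonal idempotents, the Euler field $E=\sum u_i\partial_i$, and the metric $\sum\ip{\eps_i}v^2\,du_i^2$.

The map $t=\Omega v\colon X_g\to V$ satisfies $dt=\sum_i\ip{\eps_i}v\,\eps_i\,du_i$. So it is a local isometry, and it sends the unit field $\sum\partial_i$ to the constant vector $v$. Thus the metric and the unit are flat. The flat coordinates $\ip t{v_j}=\Omega(v,v_j)$ lie in $R_g$ and have degrees $e+e_j$.

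A closed regular $1$-form that is homogeneous of positive degree has a primitive in $R_g$, namely a multiple of its contraction with $E$. The $V$-valued form $\Omega\,dt$ is closed, because $P_iP_j=0$ for $i\neq j$; let $\pi$ be its primitive. The form $\ip\pi{dt}$ is closed, because $\Omega$ is symmetric; let $\mathsf F\in R_g$ be its primitive, of degree $2h+2e$. Then $\Omega$ is the Hessian of $\mathsf F$ in the flat coordinates. By \eqref{eq:dOmega2}, the tensor of third derivatives of $\mathsf F$ is $\sum\ip{\eps_i}v^2\,du_i^3$. So we have a Frobenius manifold with prepotential $\mathsf F$.

By \eqref{eq:okubo}, the columns $\phi$ of $F^{-1}$ satisfy $(U-\lambda)\,\partial_\lambda\phi=(\frac12+\mu)\phi$, where $\mu=\Theta-\frac12$ and $U$ is multiplication by $E$. This is the Gauss--Manin system of the Frobenius manifold. Its monodromy tuples are therefore the elements of $\Red(g)$.

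The matrix $U$ determines $F$ through \eqref{eq:okubo} and the normalization at infinity, and $F$ determines $\rho$. So the entries of $\Omega$ separate the points of $X_g$, and hence generate its function field. The subfield $\CC(t,\mathsf F)$ is algebraic over $\CC(t)$, so it is closed under differentiation in the flat coordinates. It thus contains all the entries of $\Omega$. This proves the birationality in (i), and with it (ii). The rest of (i) follows from Theorem~\ref{thm:main}, since the three exceptional varieties are rational.

Finally, let $v$ be regular, and suppose that $t(x)=0$. Then $Uv=0$, and \eqref{eq:okubo} gives $Fv=\lambda^{\theta(v)}v$. So a block at a point $z_j\neq0$ would fix $v$, which is impossible. Hence $x=o$, and the homogeneous map $t$ is finite. By \eqref{eq:mult}, its degree is $\Fred(g)\prod_j(e+e_j)/(h^n\,n!)$. By (i), this is the number of branches of the prepotential.
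\end{proof}

\begin{remark}\label{rem:notfinite}
Regularity cannot be dropped from Theorem~\ref{thm:frob}(iii). For $E_7(a_2)$ and $e=1$, the flat coordinates have degrees $2,3,6,7,8,11,12$, and the expression in (iii) equals $11/4$. So the flat coordinates do not define a finite map, and B\'ezout's theorem cannot be applied to them.
\end{remark}

\section{Further remarks}\label{sec:remarks}

\subsection{A case-free description of the degrees}

By Theorem~\ref{thm:chapoton}, the ratios $d_i(g)/h$ are determined by the poset $[1,g]$. They are not determined by the exponents: the Coxeter class of $B_7$ and the class $E_7(a_1)$ have the same exponents and different degrees. Table~\ref{tab:degrees} shows patterns that our proof does not explain. For instance, the degrees of $E_6(a_1)$, $E_7(a_1)$, and $E_8(a_1)$ other than $h$ are those of $A_5$, $D_6$, and $E_7$, which are the stabilizers of a root.

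\begin{question}
Is there a case-free proof of Theorem~\ref{thm:main}, with a criterion in terms of $W$ and $g$ that singles out the three exceptions?
\end{question}

\subsection{Complex reflection groups}

We have treated only real groups. The numbers $\Fred(g)$ are products of small primes in the well generated complex reflection groups as well \cite[\S6.3]{DLM}. There, one may attach a space $X_g$ to each Hurwitz orbit in $\Red(g)$.

\begin{question}
For which quasi-Coxeter elements of well generated complex reflection groups are these spaces affine spaces, and which cones occur for the others?
\end{question}

\begin{thebibliography}{BGRW17}

\bibitem[ARR15]{ARR} D. Armstrong, V. Reiner, and B. Rhoades, \emph{Parking spaces}, Adv. Math. 269 (2015), 647--706.

\bibitem[BGRW17]{BGRW} B. Baumeister, T. Gobet, K. Roberts, and P. Wegener, \emph{On the Hurwitz action in finite Coxeter groups}, J. Group Theory 20 (2017), 103--131.

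\bibitem[Bes15]{Bes} D. Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. 181 (2015), 809--904.

\bibitem[BR11]{BR} D. Bessis and V. Reiner, \emph{Cyclic sieving of noncrossing partitions for complex reflection groups}, Ann. Comb. 15 (2011), 197--222.

\bibitem[BH89]{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989), 325--354.

\bibitem[CPZ26]{CPZ} E. Cainelli, G. Paolini, and R. Zaccaria, \emph{Noncrossing combinatorics of quasi-Coxeter elements}, arXiv:2610.11728.

\bibitem[Car72]{Car} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972), 1--59.

\bibitem[Cha04]{Cha} F. Chapoton, \emph{Enumerative properties of generalized associahedra}, S\'em. Lothar. Combin. 51 (2004), B51b.

\bibitem[Din19]{Din} Y. I. Dinar, \emph{Algebraic classical $W$-algebras and Frobenius manifolds}, arXiv:1911.00271.

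\bibitem[Dou18]{Dou} T. Douvropoulos, \emph{Cyclic sieving for reduced reflection factorizations of the Coxeter element}, S\'em. Lothar. Combin. 80B (2018).

\bibitem[DLM22]{DLM} T. Douvropoulos, J. B. Lewis, and A. H. Morales, \emph{Hurwitz numbers for reflection groups II: Parabolic quasi-Coxeter elements}, arXiv:2209.00066.

\bibitem[Dub99]{Dub} B. Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, in: The Painlev\'e Property, Springer, 1999, 287--412.

\bibitem[Fuj81]{Fuj} T. Fujita, \emph{On the structure of polarized manifolds with total deficiency one, II}, J. Math. Soc. Japan 33 (1981), 415--434.

\bibitem[Her02]{Her} C. Hertling, \emph{Frobenius Manifolds and Moduli Spaces for Singularities}, Cambridge University Press, 2002.

\bibitem[JMU81]{JMU} M. Jimbo, T. Miwa, and K. Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients, I}, Physica D 2 (1981), 306--352.

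\bibitem[KMS20]{KMS} M. Kato, T. Mano, and J. Sekiguchi, \emph{Flat structure on the space of isomonodromic deformations}, SIGMA 16 (2020), 110.

\bibitem[KKZ11]{KKZ} A. Kokotov, D. Korotkin, and P. Zograf, \emph{Isomonodromic tau function on the space of admissible covers}, Adv. Math. 227 (2011), 586--600.

\bibitem[KM13]{KM} C. Krattenthaler and T. W. M\"uller, \emph{Cyclic sieving for generalised non-crossing partitions associated with complex reflection groups of exceptional type}, in: Advances in Combinatorics, Springer, 2013, 209--247.

\bibitem[Loo74]{Loo} E. Looijenga, \emph{The complement of the bifurcation variety of a simple singularity}, Invent. Math. 23 (1974), 105--116.

\bibitem[MP93]{MP} R. V. Moody and J. Patera, \emph{Quasicrystals and icosians}, J. Phys. A 26 (1993), 2829--2853.

\bibitem[RSW04]{RSW} V. Reiner, D. Stanton, and D. White, \emph{The cyclic sieving phenomenon}, J. Combin. Theory Ser. A 108 (2004), 17--50.

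\bibitem[Sek23]{Sek} J. Sekiguchi, \emph{The construction problem of algebraic potentials and reflection groups}, arXiv:2312.15888.

\end{thebibliography}

\end{document}
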